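\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}

\title{\bf States of Low Energy on\\ Globally Hyperbolic Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
States of Low Energy (SLE) have so far been constructed mode by mode, on
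backgrounds where the wave equation separates. We construct them on every
globally hyperbolic spacetime, for every window function that has no zeros on
some Cauchy surface. They are given by a closed formula in the commutator
function and are Hadamard states, as is every ground state of the averaged
energy. For compact Cauchy surfaces, for bounded geometry, and for generic
windows on an arbitrary spacetime, the SLE is pure and is the least ground state.
For any compactly supported window we find the exact infimum of the averaged
energy, and hence the optimal quantum energy inequality. No Hadamard state
saturates it if the window has a nonempty causal complement. Under bounded
geometry, the fluctuations of a massless SLE are comparable at all scales to
those of a static vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

Hadamard states exist on all globally hyperbolic spacetimes \cite{FNW}, and large
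classes of them can be obtained by pseudodifferential calculus
\cite{GOW,Gerard}. These general constructions do not select a state by a
physical principle. On Friedmann-Lema\^{i}tre (FL) spacetimes Olbermann
\cite{Olbermann} found such a principle. Minimizing the energy, averaged in time
with a window function $f^2$, yields a Hadamard state, the State of Low Energy
(SLE). Banerjee and Niedermaier \cite{BN1} proved that the SLE is determined by
the commutator function and the window alone, and that in the massless case its
infrared behavior is that of the Minkowski vacuum.

The construction has been extended to line elements $-dt^2+a(t)^2h$ with compact
spatial sections by Them and Brum \cite{TB}, and to Bianchi I spacetimes,
including the massless Hadamard property, in \cite{BN2}. In all these cases the
wave equation separates, and one minimizes over two real parameters per mode. On
a generic spacetime there are no such modes.

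A related problem is that of the best constant in a quantum energy inequality.
Lower bounds on the averaged energy density are known in great generality
\cite{Fewster,FS}. To our knowledge, optimal bounds for general localized windows
are known only for conformal fields in two dimensions \cite{Flanagan,FH}. In four
dimensional Minkowski space averaged stress tensors have been diagonalized
numerically \cite{WFS}.

Here we treat both problems without any symmetry, for a minimally coupled scalar
field in any dimension. Write the averaged energy as $\frac12\|B\phi\|^2$, where
$B$ is a first order differential operator containing the window. With $\Delta$
the commutator function, set $K=-iB\Delta B^*$. We show:
\begin{itemize}
\item[(a)] On every globally hyperbolic spacetime, and for every window without
zeros on some Cauchy surface, the averaged energy has a quasifree ground state,
given explicitly in terms of $\Delta$. In the massless case it is defined at
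first on the shift invariant fields. For selfadjoint $K$ its two-point function is
\begin{equation}\label{main}
W^\SLE=-\tfrac i2\Delta+\tfrac12\,(B\Delta)^*\,|K|^{-1}\,(B\Delta)\,.
\end{equation}
On FL spacetimes this reduces to the commutator formula of \cite{BN1}.
\item[(b)] {\it Every} ground state of the averaged energy is Hadamard, provided
that each null geodesic meets the set $\{f\neq0\}$. No condition at spatial
infinity and no mass gap is needed.
\item[(c)] If $K^2$ is essentially selfadjoint, the SLE is pure and every other
ground state arises from it by adding classical fluctuations. This hypothesis
holds for compact Cauchy surfaces, for bounded geometry, and for a generic window
on {\it any} globally hyperbolic spacetime. It cannot be omitted.
\item[(d)] For every compactly supported window and every Hadamard two-point
function $W$, the infimum of the averaged energy over all Hadamard states lies
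exactly $\frac12\Tr(BWB^*-K_+)$ below its value in $W$. The infimum is not
attained if the support of $f\not\equiv0$ has a nonempty causal complement.
\item[(e)] Under bounded geometry, the covariance of the SLE is bounded above and
below by multiples of that of an ultrastatic vacuum. Massless SLE are therefore
infrared finite on all such inhomogeneous cosmologies with sections $\R^d$,
$d\geq2$, uniformly equivalent to Euclidean space.
\end{itemize}

Several ingredients have precedents. Formula (\ref{main}) adapts the ground state
construction for stationary spacetimes \cite{AM,Kay} to the flow generated by the
averaged energy. It is also the Sorkin-Johnston prescription \cite{AAS}, applied
to $B\phi$ instead of $\phi$. A smoothly cut off version of that prescription was
shown to give Hadamard states on static and cosmological spacetimes with compact
sections in \cite{BF}. Statement (b) is a non-stationary counterpart of the
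theorem of Sahlmann and Verch on ground states \cite{SV}. Its hypothesis is the
geometric control condition of \cite{BLR}, and the pseudodifferential nature of
averaged energies is familiar in control theory \cite{DL}. Trace formulas for the
infimum of abstract quadratic Hamiltonians in Fock space, under additional
operator hypotheses, can be found in \cite{NNS,Derezinski}.

Section \ref{sec2} contains the operator theory behind (a) and (c). In Section
\ref{sec3} we prove (b) and the criteria for essential selfadjointness.
Statements (d) and (e) are proved in Sections \ref{sec4} and \ref{sec5}.

\section{SLE without mode decomposition}\label{sec2}

We first phrase the minimization as a ground state condition, which makes sense
even when the total averaged energy is infinite. We then solve this condition.

\subsection{The averaged energy and its ground states}

Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension
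$1+d\geq2$ and signature $(-,+,\dots,+)$. Cauchy surfaces are taken to be smooth
and spacelike. Any such surface $\Sigma$ is the slice $t=0$ of a splitting
$M=\R\times\Sigma$, $g=-N^2dt^2+\gamma_t$, into Cauchy surfaces \cite{BS}. The
field equation is $P\phi=0$, where $P=-\nabla^a\nabla_a+m^2$ and $m$ is a smooth
real function. We use the standard solution theory \cite{BGP} and set
\[
\Delta=G_{\rm ret}-G_{\rm adv}\,,\qquad C=-i\Delta\,,\qquad
[\phi(x),\phi(y)]=C(x,y)\,.
\]
The space $\cS=C\,C_c^\infty(M)$ consists of the complex solutions with smooth
compactly supported Cauchy data. The hermitian form
\[
q(\psi,\psi')=i\int_\Sigma(\bar\psi\,\partial_n\psi'-\partial_n\bar\psi\,\psi')
\quad\mbox{obeys}\quad q(Ch,\psi)=\la h,\psi\ra\,.
\]
Here $\la\cdot,\cdot\ra$ is the $L^2$ product, antilinear in the first slot. A bar
always denotes complex conjugation, also on operators. We write $J=J^+\cup J^-$
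for the causal shadow, and $\theta$ for the indicator function of $(0,\infty)$.

\medskip
{\bf Windows.} Fix a smooth unit timelike vector field $u$. A {\it window} is a
real $f\in C^\infty(M)$ such that $J(Z)\cap\supp f$ is compact for all compact
$Z$. This holds, for instance, if $\supp f$ lies between two Cauchy surfaces. A
{\it Cauchy window} is one without zeros on some Cauchy surface $\Sigma$.

Equip $T^*M\oplus\R$ with the positive metric $(g^{ab}+2u^au^b)\oplus1$. Let
$\Gamma\subset L^2$ be the space of smooth compactly supported sections of its
complexification. The averaged energy is
\begin{equation}
H_f=\int_M f^2\,T_{ab}u^au^b\,d{\rm vol}=\tfrac12\|B\phi\|^2\,,\qquad
B\phi:=f\,(d\phi,\,m\phi)\,.
\end{equation}
Since $B\cS\subset\Gamma$, we can define, with $B^*$ the formal adjoint,
\[
A:=CB^*B:\cS\to\cS\,,\qquad K:=BCB^*:\Gamma\to\Gamma\,,\qquad \cS_f:=CB^*\Gamma\,.
\]
The operator $K$ is symmetric, $A\cS\subset\cS_f$, and
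\begin{equation}\label{basic}
KB=BA\,,\quad \bar A=-A\,,\quad\bar K=-K\,,\quad
q(\psi,A\psi')=\la B\psi,B\psi'\ra=:\cE(\psi,\psi')\,.
\end{equation}
Label the fields by solutions, $\phi[Ch]:=\phi(h)$. Then
$[H_f,\phi[\psi]]=\phi[A\psi]$. The space $\cS_f$ labels the fields that are
linear in $B\phi$.

\begin{lemma}\label{slice}
For a Cauchy window one of the following holds:
\begin{itemize}
\item[\rm(i)] $\cS_f=\cS$;
\item[\rm(ii)] $\cS_f=\{\psi\in\cS:q(\psi_*,\psi)=0\}$, where $\psi_*\neq0$ is a
smooth real solution with $B\psi_*=0$.
\end{itemize}
Case {\rm(i)} occurs if $m\not\equiv0$ on $\Sigma$. Case {\rm(ii)}, with
$\psi_*=1$, occurs if $m\equiv0$ on $M$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $\{f\neq0\}$ containing $\Sigma$. The space
$B^*\Gamma$ contains the divergence of every vector field compactly supported in
$U$, hence every $h\in C_c^\infty(U)$ with $\int h=0$. Any $\psi\in\cS$ equals
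$Ch$ with $h=iP(\vartheta(t)\psi)$, where $\vartheta$ is a smooth step from $0$ to
$1$ at $t=0$. For a sufficiently steep step, $\supp h\subset U$.

If $m\not\equiv0$ on $U$, then $B^*\Gamma$ also contains a function
$fmv\in C_c^\infty(U)$ with nonzero integral, and (i) follows. Otherwise let
$\psi_*$ be the solution with Cauchy data $(1,0)$. It equals $1$ near $\Sigma$, so
$\int h=q(\psi_*,\psi)$ for steep steps. Hence
$\cS_f\supset\ker q(\psi_*,\cdot)$. Since
$q(\psi_*,CB^*v)=\la B\psi_*,v\ra$, we obtain (i) if $B\psi_*\neq0$ and (ii) if
$B\psi_*=0$.
\end{proof}

We call any window satisfying (i) or (ii) {\it admissible}. In case (ii), $\cS_f$
labels the fields invariant under $\phi\mapsto\phi+{\rm const}\cdot\psi_*$. From
now on $\cS'$ stands for $\cS$ or, in case (ii), for either $\cS$ or $\cS_f$.

\medskip
{\bf States.} A {\it two-point function} on $\cS'$ is a positive semidefinite
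form $w=\frac12(\mu+q)$, where $\mu$ is hermitian and real, meaning
$\mu(\bar\psi,\bar\psi')=\overline{\mu(\psi,\psi')}$. We require the seminorm
$h\mapsto w(Ch,Ch)^{1/2}$ to be continuous on $\{h\in C_c^\infty(M):Ch\in\cS'\}$.
By conjugation, also $\mu-q\geq0$. On $\cS$, such a $w$ is the same as a positive
distributional bisolution $W$ with $W-\bar W=C$, via
$\la h,Wh'\ra=w(Ch,Ch')$. Each $w$ defines a quasifree state. Other states enter
below only through their two-point functions.

Let $\cN_+$ be the set of nonzero null covectors that are negative on future
timelike vectors, and let $\cN_-=-\cN_+$. Then $W$ is {\it Hadamard} if
$\WF(W)\subset\cN_+\times\cN_-$ \cite{Radzikowski,Gerard}. In that case $W$ is
smooth at causally disjoint pairs of points, and any two Hadamard two-point
functions have a smooth difference.

We call $w$ a {\it ground state} of the averaged energy if
\begin{equation}\label{ground}
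w(\psi,A\psi)\geq0\quad\mbox{for all }\psi\in\cS'\,.
\end{equation}
This is the usual condition $\la a^*[H_f,a]\ra\geq0$ for $a$ linear in the field.
For compactly supported $f$, Theorem \ref{qei} shows that a Hadamard state
satisfies (\ref{ground}) exactly if it minimizes $\la H_f\ra$.

\subsection{SLE in terms of the commutator function}

We denote the closure of $K$ again by $K$ and define
\begin{equation}\label{mu}
\mu^\SLE(\psi,\psi):=\tfrac12\big\||K|^{-1/2}B\psi\big\|^2
+\tfrac12\big\||K^*|^{-1/2}B\psi\big\|^2\in[0,\infty]\,,
\end{equation}
where $\|T^{-1/2}y\|^2$ means
$\lim_{\epsilon\downarrow0}\la y,(T+\epsilon)^{-1}y\ra$. Only $B$ and the
commutator function enter this definition.

\begin{theorem}\label{exist}
Let $f$ be admissible, for example a Cauchy window. Then $\mu^\SLE$ is finite on
$\cS_f$, and $w^\SLE:=\frac12(\mu^\SLE+q)$ is a ground state on $\cS_f$. If
$\mu^\SLE$ is finite on $\cS$, then $w^\SLE$ is a ground state on $\cS$.
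\end{theorem}

\begin{proof}
On $L^2\oplus L^2$ consider the operator and the isometry
\[
\tilde K=\begin{pmatrix}0&K^*\\K&0\end{pmatrix},\qquad
\iota v=\tfrac1{\sqrt2}(v,v)\,.
\]
The operator $\tilde K$ is selfadjoint on $\dom K\oplus\dom K^*$ and anticommutes
with conjugation. Moreover $|\tilde K|=|K|\oplus|K^*|$, and
$\tilde K\iota v=\iota Kv$ for $v\in\Gamma$. Thus $\mu^\SLE$ is real. It is finite
at $\psi$ exactly if $y_\psi:=|\tilde K|^{-1/2}\iota B\psi\in(\ker\tilde K)^\perp$
exists, and then equals $\|y_\psi\|^2$. For $\psi=CB^*v$ we have $B\psi=Kv$, so
\begin{equation}\label{ypsi}
y_\psi=\sgn(\tilde K)\,|\tilde K|^{1/2}\iota v\,.
\end{equation}
This proves finiteness on $\cS_f$.

Let $\mu^\SLE$ be finite on $\cS'$. We claim that
$q(\psi,\psi')=\la y_\psi,\sgn(\tilde K)y_{\psi'}\ra$ on $\cS'$. If
$\psi'=CB^*v$, both sides equal $\la B\psi,v\ra$ by (\ref{ypsi}). If
$\cS'\neq\cS_f$, then $\cS'=\cS_f\oplus\mathbb{C}\psi_\circ$ with $\psi_\circ$
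real. Both hermitian forms vanish at $(\psi_\circ,\psi_\circ)$, because their
diagonal values change sign under conjugation. This proves the claim. Hence
\[
w^\SLE(\psi,\psi)=\|\theta(\tilde K)y_\psi\|^2\geq0\,,\qquad
w^\SLE(\psi,A\psi)=\|\theta(\tilde K)\iota B\psi\|^2\geq0\,,
\]
where the second identity uses (\ref{ypsi}) with $v=B\psi$.

Finally, $h\mapsto\|y_{Ch}\|$ is a finite supremum of the continuous seminorms
$\|(|\tilde K|+\epsilon)^{-1/2}\iota BCh\|$. It is defined on a closed subspace of
$C_c^\infty(M)$ of codimension at most one, and such a space is barrelled. It is
therefore continuous by the Banach-Steinhaus theorem.
\end{proof}

We call the quasifree state with two-point function $w^\SLE$ the {\it State of Low
Energy}. We call a window {\it complete} if $K^2$ is essentially selfadjoint on
$\Gamma$. Then $(K+i)(K-i)\Gamma$ is dense, so $K$ is selfadjoint and (\ref{mu})
gives (\ref{main}). Sufficient conditions for completeness follow in Proposition
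\ref{complete}.

\begin{theorem}\label{unique}
Let $f$ be complete.
\begin{itemize}
\item[\rm(a)] If $w=\frac12(\mu+q)$ is a ground state on $\cS'$, then $\mu^\SLE$
is finite on $\cS'$. The form $\mu-\mu^\SLE$ is positive semidefinite and vanishes
on $\cS'\times A\cS'$. In particular,
\begin{equation}\label{wA}
w(\psi,A\psi')=\la B\psi,\theta(K)B\psi'\ra\,.
\end{equation}
\item[\rm(b)] If $f$ is admissible, the SLE is pure.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\cH'$ be the closure of $B\cS'$. It contains $K\Gamma$, hence
$(\ker K)^\perp$, and so it reduces $K$. We claim that
\begin{equation}\label{core}
B\cS'\mbox{ is a core for }K|_{\cH'}\,.
\end{equation}
Let $z\in\cH'$ be orthogonal to $(K\pm i)B\cS'$ for one of the two signs. Then
$z\perp(K\pm i)K\Gamma$. As $\Gamma$ is a core for $K^2$, this gives $z\in\ker K$.
It follows that $z\perp B\cS'$, so $z=0$.

By (\ref{ground}) and (\ref{basic}), $\mu(\psi,A\psi)$ is real and at least
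$-\cE(\psi,\psi)$. It changes sign under $\psi\mapsto\bar\psi$, so
$|\mu(\psi,A\psi)|\leq\cE(\psi,\psi)$. Hence there is a selfadjoint contraction
$S$ on $\cH'$ with
\[
\mu(\psi,A\psi')=\la B\psi,SB\psi'\ra\,.
\]
For $y=B\psi$ and $y'=B\psi'$, hermiticity of $\mu$ gives
$\la Ky,Sy'\ra=\mu(A\psi,A\psi')=\la Sy,Ky'\ra$. By (\ref{core}), $S$ commutes
with $K$. The inequalities $\mu\pm q\geq0$ on $A\cS'$ now read $SK\pm K\geq0$.
Since $\|S\|\leq1$, they force $S=\sgn K$ on $(\ker K)^\perp$. Thus
$\mu(A\psi',A\psi')=\la y',|K|y'\ra$. Using $\mu\pm q\geq0$ once more,
\[
|\la B\psi,y'\ra|^2=|q(\psi,A\psi')|^2\leq\mu(\psi,\psi)\,\la y',|K|y'\ra\,.
\]
By (\ref{core}) this extends to $y'=(|K|+\epsilon)^{-1}B\psi$. Letting
$\epsilon\downarrow0$ gives $\mu^\SLE(\psi,\psi)\leq\mu(\psi,\psi)$. In particular
$\cH'\perp\ker K$, so $S=\sgn K$ on all of $\cH'$. Then
$\mu(\psi,A\psi')=\mu^\SLE(\psi,A\psi')$, and (\ref{wA}) follows.

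(b) A quasifree state is pure if the real solutions have dense image in its
one-particle space \cite{KW}. Here the one-particle map is
$\psi\mapsto\theta(K)|K|^{-1/2}B\psi$. For imaginary $v\in\Gamma$ the solution
$CB^*v$ is real, with image $K_+^{1/2}v$, where $K_\pm:=\theta(\pm K)|K|$. Such
$v$ approximate every imaginary vector of $\dom K$ in the graph norm. For
$z\in\theta(K)\dom K$ the vector $z-\bar z$ is imaginary, and
$K_+^{1/2}(z-\bar z)=K_+^{1/2}z$. These vectors are dense in $\theta(K)L^2$.
\end{proof}

\noindent{\bf Remarks.}

(i) Consider a FL spacetime with $u$ comoving and $f=f(\tau)$, in the notation of
\cite{BN1}. The window is complete by Proposition \ref{complete}(a). The SLE mode
$T_p$ satisfies $q(T_p,T_p)=1$, $\cE(T_p,T_p)=2\cE_p^\SLE$ and
$\cE(\bar T_p,T_p)=0$. Hence $AT_p=2\cE_p^\SLE T_p$. The Fourier kernel of
$(B\Delta)^*B\Delta$ is $2J_p(\tau,\tau')$, so (\ref{main}) becomes
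\[
T_p(\tau)T_p(\tau')^*=\frac{J_p(\tau,\tau')}{2\cE_p^\SLE}
-\frac i2\Delta_p(\tau,\tau')\,.
\]
This is the commutator formula of \cite[Section 2.3]{BN1}.

(ii) On non-compact $\Sigma$ one cannot ask for more than part (a). In Minkowski
space, displacing the massive vacuum by the static solution $e^{mx^1}$ gives a
second ground state.

(iii) Completeness cannot be omitted. In $1+1$ dimensional Minkowski space take
$m=0$, $u=\partial_t$ and $f=f_0(t)\sqrt{1+x^2}$. Here $f_0$ is even and compactly
supported, with $f_0(0)\neq0$ and $\int f_0^2=1$. The space $\cS_f$ consists of the
sums $\psi_R(x-t)+\psi_L(x+t)$ with compactly supported profiles. On these, $A$
acts as $\mp i(b^2+x^2)\partial_x=\mp i\partial_y$, where $b^2=1+\int t^2f_0^2$ and
$y=b^{-1}\arctan(x/b)$. Embed the range of $y$ in a circle of length
$\ell\geq\pi/b$ and restrict the vacuum of the chiral currents on that circle.
This gives a ground state for each $\ell$, with kernel proportional to
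$\ell^{-2}\sin^{-2}(\pi(y-y')/\ell)$ off the diagonal. These states disagree on
$\cS_f\times A\cS_f$.

\section{The Hadamard property}\label{sec3}

The generator $A$ turns out to be a pseudodifferential operator on Cauchy data,
negative on negative frequencies. Evolution in imaginary time then shows that a
ground state is smooth on negative frequencies.

\subsection{The generator on Cauchy data}\label{sec3.1}

We say that the data have {\it bounded geometry} if the following hold for some
bounded open interval $I\ni0$:
\begin{itemize}
\item $(\Sigma,\gamma_0)$ has positive injectivity radius, and its curvature is
bounded with all derivatives;
\item $N^{\pm1},\gamma_t^{\pm1},u,m,f$ are bounded with all derivatives on
$I\times\Sigma$;
\item $\supp f\subset I_0\times\Sigma$ for a compact interval $I_0\subset I$.
\end{itemize}
This is automatic for compact $\Sigma$. In this setting we use the uniform
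pseudodifferential calculus $\Psi^k$ on $\Sigma$. The sign $\equiv$ denotes
equality modulo operators that are bounded from $H^{-n}$ to $H^n$ for all $n$.
Solutions are identified with their data $(\psi,i\partial_t\psi)$ at $t=0$, and
$\cU(t)$ is the Cauchy evolution. We need two known facts, see
\cite[Sections 5, 6]{GOW} and \cite{Gerard}. They are stated there after a
conformal reduction to unit lapse.
\begin{itemize}
\item[(F1)] There are smooth families $b_\pm(t)\in\Psi^1$ with principal symbols
$\pm\omega$, $\omega=N|\xi|_{\gamma_t}$, as follows. Put $e_\pm=(1,b_\pm)^T$, and
let $i\partial_tU_\pm=b_\pm U_\pm$ with $U_\pm(0)=1$. Then the matrix
$e(t)=(e_+(t),e_-(t))$ is invertible in the calculus, and
$\cU(t)e_\pm(0)\equiv e_\pm(t)U_\pm(t)$. The ranges of $e_+$ and $e_-$ are
$q$-orthogonal modulo smoothing. A solution with distributional data in the range
of $e_\pm(0)$ has wave front set in $\cN_\pm$.
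\item[(F2)] (Egorov's theorem.) For a smooth family $a(t)\in\Psi^k$, the family
$U_\pm^{-1}aU_\pm$ is smooth in $\Psi^k$. Its principal symbol is that of $a(t)$
composed with the Hamiltonian flow of $\pm\omega$. This is the null geodesic flow
in $\cN_\pm$.
\end{itemize}
Without an argument, $b_\pm$ and $e_\pm$ refer to $t=0$.

\begin{proposition}\label{symbol}
For data of bounded geometry, $Ae_\pm\equiv\pm e_\pm\Lambda_\pm$, where
$\Lambda_\pm\in\Psi^1$ has the principal symbol
\begin{equation}\label{lambda}
\lambda_\pm(x,\xi)=\int f^2\,(u^ak_a)^2\,ds\;\geq0\,.
\end{equation}
The integral runs along the affinely parameterized null geodesic whose cotangent
$k$ equals $(\mp\omega,\xi)$ at $(0,x)$.
\end{proposition}

\begin{proof}
Write $\cE=\int dt\,\cE_t$, with $\cE_t$ a form on the Cauchy data at time $t$.
After a spatial integration by parts, $\cE_t=q(\cdot,a(t)\,\cdot)$, where $a(t)$
is a matrix of differential operators that vanishes for $t\notin I_0$. Its
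entries $a_{jl}$, $j,l\in\{0,1\}$, have order $1+j-l$. Conservation of $q$ and
(\ref{basic}) give $A=\int dt\,\cU(t)^{-1}a(t)\,\cU(t)$. The matrix
$\tilde a=e^{-1}ae$ has entries in $\Psi^1$. By (F1), the entries of
$e(0)^{-1}Ae(0)$ are, modulo smoothing,
\[
\int dt\;U_\sigma(t)^{-1}\,\tilde a_{\sigma\sigma'}(t)\,U_{\sigma'}(t)\,,
\qquad\sigma,\sigma'\in\{+,-\}\,.
\]

Consider the diagonal entries. On the polarization $(1,\pm\omega)$ the principal
symbols of $\cE_t$ and $q$ are $2Nf^2(u^ak_a)^2$ and $\pm2\omega/N$. The two
polarizations are $q$-orthogonal, so $\tilde a_{\pm\pm}$ has principal symbol
$\pm N^2f^2(u^ak_a)^2/\omega$. Now (F2) and $|dt/ds|=\omega/N^2$ give
(\ref{lambda}).

For the off-diagonal entries use
\[
i\partial_t\big(U_+^{-1}c\,U_-\big)=U_+^{-1}\big(i\partial_tc-b_+c+c\,b_-\big)U_-\,.
\]
On principal symbols the bracket is multiplication by $-2\omega$. We can therefore
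solve $i\partial_tc-b_+c+c\,b_-\equiv\tilde a_{+-}$ order by order and sum
asymptotically, with $c(t)\in\Psi^0$ vanishing for $t\notin I_0$. The total
derivative integrates to zero, so this entry is smoothing. The other one is
treated in the same way.
\end{proof}

{\bf Closed models.} Local questions on an arbitrary spacetime reduce to this
setting. Let $f$ have compact support and let $Z\subset\Sigma$ be compact. Choose
$t_1$ with $\supp f\subset\{|t|<t_1\}$. The set
$J(Z\cup\supp f)\cap\{|t|\leq t_1\}$ is compact, so it lies in
$[-t_1,t_1]\times\Omega$ for some relatively compact open $\Omega\subset\Sigma$.
By doubling a larger domain, embed a neighborhood of the closure of $\Omega$ in a
closed manifold $\Sigma'$. Extend $N,\gamma_t,u,m$ smoothly, and extend $f$ by
zero. By finite propagation speed this changes neither $K$ nor the action of $A$
on data supported in $Z$.

If $f$ is a general window, we first multiply it by a compactly supported function
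equal to one near $J(Z)\cap\supp f$. This does not change $A$ on data supported in
$Z$ either.

\subsection{Ground states are Hadamard}

\begin{theorem}\label{hadamard}
Let $(M,g)$ be globally hyperbolic, and suppose that every inextendible null
geodesic meets $\{f\neq0\}$. This holds for all Cauchy windows. Then every ground
state on $\cS$ is Hadamard. In case {\rm(ii)}, every ground state on $\cS_f$ is the
restriction of a bidistribution that differs from a Hadamard two-point function by
a smooth kernel.
\end{theorem}

\begin{proof}
For a ground state on $\cS$ put $Q=1$. For one on $\cS_f\neq\cS$ put
$Q\psi=\psi-q(\psi_*,\psi)\psi_\circ$, where $\psi_\circ\in\cS$ is imaginary and
$q(\psi_*,\psi_\circ)=1$. Then $Q$ is a real projection onto $\cS_f$ and $QA=A$.
In both cases $\|\psi\|_w:=w(Q\psi,Q\psi)^{1/2}$ is a continuous seminorm on
compactly supported Cauchy data. Let $W$ be the kernel of $w(QC\,\cdot,QC\,\cdot)$.
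Then $W-\bar W-C$ is smooth.

\smallskip
{\it Step 1: negative frequencies.} Let $O\subset\Sigma$ be open and relatively
compact. Choose $\zeta\in C_c^\infty(\Sigma)$ with $0\leq\zeta\leq1$ and $\zeta=1$
near the closure of $O$. Pass to a closed model with $Z=\supp\zeta$. We show that
for all $n$
\begin{equation}\label{key}
\|\zeta e_-\chi\|_w\leq c_n\|\chi\|_{H^{-n}}\,,\qquad\chi\in C_c^\infty(O)\,.
\end{equation}
By hypothesis $\lambda_->0$ over $Z$. Hence $\Lambda:=\Lambda_-+(1-\zeta)b_+$ has
a positive principal symbol on all of $\Sigma'$. Its semigroup $e^{-s\Lambda}$,
$0\leq s\leq1$, is a bounded family in $\Psi^0_{1,0}$ and is smoothing for $s>0$
\cite[Chapter III]{Treves}. Put
\[
G:=A\zeta e_-+\zeta e_-\Lambda\equiv[A,\zeta]e_-+\zeta e_-(1-\zeta)b_+\,,
\]
where we used Proposition \ref{symbol}. The operator $G$ is smoothing near the
closure of $O$, and its range is supported in a fixed compact subset of $\Omega$.
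The family $e^{-s\Lambda}$ is uniformly pseudolocal. It follows that every $C^k$
norm of $Ge^{-s\Lambda}\chi$ is bounded by a multiple of $\|\chi\|_{H^{-n}}$,
uniformly in $s\in[0,1]$.

Let $\psi_s=\zeta e_-e^{-s\Lambda}\chi$, regarded as an element of $\cS$. Then
\[
\partial_sQ\psi_s=AQ\psi_s+r_s\,,\qquad r_s=(A-AQ)\psi_s-QGe^{-s\Lambda}\chi\,.
\]
The first term of $r_s$ is zero or $q(\psi_*,\psi_s)A\psi_\circ$, with $\psi_*$
smooth. So $\|r_s\|_w\leq c_n\|\chi\|_{H^{-n}}$. The ground state condition gives
$\partial_s\|\psi_s\|_w^2\geq-2\|\psi_s\|_w\|r_s\|_w$, and therefore
\[
\|\psi_0\|_w\leq\|\psi_1\|_w+\int_0^1\|r_s\|_w\,ds\,.
\]
Since $e^{-\Lambda}$ is smoothing, (\ref{key}) follows.

\smallskip
{\it Step 2: one-particle wave functions.} Let $\Phi$ be the map from $\cS$ to its
Hilbert space completion with respect to $\|\cdot\|_w$. For a vector $z$ of that
space, define a distribution $\varphi$ by $\la h,\varphi\ra=\la\Phi Ch,z\ra$. It
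solves $P\varphi=0$, and $q(\psi,\varphi)=\la\Phi\psi,z\ra$. In the closed model,
write $\zeta$ times the Cauchy data of $\varphi$ as $e_+\varphi_++e_-\varphi_-$.

By (\ref{key}), the functional
$\chi\mapsto q(e_-\chi,e_+\varphi_++e_-\varphi_-)$ on $C_c^\infty(O)$ is given by a
smooth function. The contribution of $\varphi_+$ is smooth by (F1). The form
$q(e_-\cdot,e_-\cdot)$ is given by an elliptic operator, so $\varphi_-$ is smooth
on $O$. By (F1), $\WF(\varphi)\subset\cN_+$ over $O$. Since $O$ is arbitrary and
all null geodesics meet $\Sigma$, propagation of singularities \cite{DH} gives
$\WF(\varphi)\subset\cN_+$ on $M$.

\smallskip
{\it Step 3: the wave front set of $W$.} We conclude as in \cite{SVW}. Let
$h_k=\alpha e^{ik\cdot x}$ in a chart, where $\alpha$ is a cutoff and $k$ ranges
over a closed cone that is disjoint from $\cN_+$ over $\supp\alpha$. By Step 2,
$|k|^n\Phi Ch_k$ is weakly bounded for each $n$, hence bounded in norm. For
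arbitrary $k$ the norm of $\Phi Ch_k$ grows at most polynomially. The
Cauchy-Schwarz inequality now gives
$\WF(W)\subset(\cN_+\cup0)\times(\cN_-\cup0)$.

Thus $\WF(W)$ is disjoint from $\WF(\bar W)=-\WF(W)$. It is then contained in
$\WF(C)$, which has no zero components. So $\WF(W)\subset\cN_+\times\cN_-$.
Finally, if $W_0$ is Hadamard, then $W-W_0$ and $\bar W-\bar W_0$ differ by a
smooth kernel and have disjoint wave front sets. Hence $W-W_0$ is smooth.
\end{proof}

In particular, the SLE for different Cauchy windows differ by smooth kernels. This
extends the window independence of the ultraviolet expansion found in
\cite{BN1,BN2}.

\subsection{Complete windows}

\begin{proposition}\label{complete}\leavevmode
\begin{itemize}
\item[\rm(a)] If the data have bounded geometry, $f$ is complete.
\item[\rm(b)] On any globally hyperbolic spacetime, every compactly supported $f$
is complete.
\item[\rm(c)] On any globally hyperbolic spacetime, let $Z$ be a closed
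neighborhood of $\Sigma$ lying between two Cauchy surfaces. Let $\mathcal F$ be the
set of smooth $f\geq0$ supported in $Z$, with the $C^\infty(M)$ topology. The
complete windows that are positive on $\Sigma$ form a dense $G_\delta$ subset of
$\mathcal F$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We use a variant of Chernoff's argument \cite{Chernoff}. By Proposition
\ref{symbol}, $e^{-1}Ae$ is symmetric up to an operator of order zero. The standard
energy estimate therefore yields a group $e^{isA}$ on Cauchy data in
$H^\infty=\bigcap_nH^n$. The space $\cS$ is dense in these data, and $B$ maps them
continuously into $L^2$. Since $A$ is symmetric with respect to $\cE$, the norm
$\|Be^{isA}\psi\|$ is constant in $s$.

Let $z\perp(K^2+1)\Gamma$. Then $z\perp B(A^2+1)\psi$ for all $\psi\in\cS$, and by
density for all data in $H^\infty$. So $F(s)=\la z,Be^{isA}\psi\ra$ is a bounded
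solution of $F''=F$ on $\R$, and must vanish. Hence $z\perp B\cS\supset K^2\Gamma$.
This gives $z\perp\Gamma$, so $z=0$. As $K^2\geq0$, the assertion follows.

(b) Apply (a) to a closed model.

(c) Let $\{v_j\}$ be a dense sequence in $L^2$. Completeness means that for all
$j,n$ there is a $v\in\Gamma$ with $\|(K^2+1)v-v_j\|<1/n$. For fixed $v$, the
vector $K^2v$ depends continuously on $f\in\mathcal F$. So for fixed $j,n$ the
condition defines an open subset of $\mathcal F$. This subset is dense by (b),
because compactly supported windows are dense in $\mathcal F$. Positivity on a
given compact subset of $\Sigma$ is also an open and dense condition. Since
$\mathcal F$ is closed in a Fr\'echet space, Baire's theorem applies.
\end{proof}

Every globally hyperbolic spacetime thus carries SLE that are both pure and
Hadamard. For compact $\Sigma$ we obtain uniqueness outright.

\begin{corollary}\label{compact}
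Let $\Sigma$ be compact. Suppose that every null geodesic meets $\{f\neq0\}$ and
that $B$ is injective on $\cS$. Both conditions hold for a Cauchy window with
$m\not\equiv0$ on $\Sigma$. Then the SLE is the only ground state on $\cS$, and it
is pure and Hadamard.
\end{corollary}

\begin{proof}
By Proposition \ref{symbol}, $A$ is elliptic. By (\ref{basic}) it is injective on
$\cS$ and symmetric with respect to $q$. Hence it is Fredholm with trivial
cokernel, and $\cS=A\cS=\cS_f$. Now apply Theorems \ref{exist}, \ref{unique} and
\ref{hadamard}. For a Cauchy window with $m\not\equiv0$ on $\Sigma$, $B\psi=0$
implies $q(\psi,\cS_f)=0$, so $\psi=0$ by Lemma \ref{slice}.
\end{proof}

\section{The optimal quantum energy inequality}\label{sec4}

In this section $f$ is an arbitrary compactly supported window. By Proposition
\ref{complete}(b), $K$ is selfadjoint. Let $\cH$ be the closure of $B\cS$. We write
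$E_f(W)$ for the renormalized expectation value of $H_f$ in a Hadamard state. In
any renormalization scheme, point splitting gives
\begin{equation}\label{diff}
E_f(W)-E_f(W')=\tfrac12\Tr B(W-W')B^*\,,
\end{equation}
where the operator on the right has a smooth compactly supported kernel. Only
(\ref{diff}) will be used.

\subsection{The infimum of the averaged energy}

\begin{theorem}\label{qei}
Let $(M,g)$ be globally hyperbolic, $f$ compactly supported and $W$ Hadamard. Then
$D_W:=BWB^*-K_+$ extends from $\Gamma$ to a trace class operator, and
\begin{equation}\label{inf}
\inf_{W'\ {\rm Hadamard}}E_f(W')=E_f(W)-\tfrac12\Tr\big(BWB^*-K_+\big)\,.
\end{equation}
The following are equivalent: $W$ attains the infimum; $D_W=0$; $W$ is a ground
state.
\end{theorem}

We need a case of the Birman-Koplienko-Solomyak inequality \cite{BKS}. As our
operators are unbounded, we include a proof.

\begin{lemma}\label{bks}
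Let $T\geq0$ be selfadjoint, and let $\rho\geq0$ satisfy $\Tr\rho^{1/2}<\infty$.
Then $(T+\rho)^{1/2}-T^{1/2}$ extends to a trace class operator.
\end{lemma}

\begin{proof}
On $\dom T$ the difference equals
$\pi^{-1}\int_0^\infty s^{1/2}[(T+s)^{-1}-(T+\rho+s)^{-1}]\,ds$. The bracket is
positive, with trace $-F'(s)$, where
\[
F(s)=\log\det\big(1+\rho^{1/2}(T+s)^{-1}\rho^{1/2}\big)\leq\log\det(1+\rho/s)\,.
\]
By Tonelli's theorem the trace of the integral is
$(2\pi)^{-1}\int_0^\infty F(s)s^{-1/2}ds$. This is at most $\Tr\rho^{1/2}$, since
$\int_0^\infty\log(1+r/s)s^{-1/2}ds=2\pi\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qei}]
Write $D=D_W$, $X=BWB^*$ and $Y=\bar X$. The operators $X,Y$ are positive, map
$\Gamma$ to itself, and satisfy $X-Y=K$.

\smallskip
{\it Step 1: $D$ is trace class.} Viewed as relations, the wave front sets of $X$
and $Y$ lie in $\cN_+\times\cN_+$ and $\cN_-\times\cN_-$. By the composition theorem
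\cite[Theorem 8.2.14]{Hormander}, $R:=2(XY+YX)$ has a smooth compactly supported
kernel. Its eigenvalues therefore decay faster than any power, and its positive and
negative parts satisfy $\Tr R_\pm^{1/2}<\infty$.

For $V=X+Y$ we have $V^2=K^2+R$ on $\Gamma$. Thus $V^2$, and with it $V$, is
essentially selfadjoint. The closure of $V$ is positive, and $V^2+R_-=K^2+R_+$.
Lemma \ref{bks}, applied to both sides, shows that $D=\frac12(V-|K|)$ is trace
class. It is selfadjoint. Its range lies in $\cH$, because on $\supp f$ every
smooth solution agrees with an element of $\cS$.

\smallskip
{\it Step 2: $\Tr D\geq0$, with equality only for $D=0$.} The forms $K_++D$ and
$K_-+D$ coincide on $\Gamma$ with $X$ and $Y$. They are therefore positive on
$\dom K$. Put $\Pi_+=\theta(K)$ and $\Pi_-=1-\Pi_+$. Since $K_\mp\Pi_\pm=0$, we get
$\Pi_\pm D\Pi_\pm\geq0$, and so $\Tr D\geq0$. If $\Tr D=0$, both compressions
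vanish. Then every $v\in\Pi_\pm\dom K$ is a null vector of the positive form
$K_\mp+D$, so $Dv=0$. Hence $D=0$.

By (\ref{diff}), $E_f(W)-\frac12\Tr D_W$ does not depend on $W$. To prove
(\ref{inf}) it remains to show that $\inf_{W'}\Tr D_{W'}=0$.

\smallskip
{\it Step 3: finite rank modifications of $W$.} Take finitely many real
$\psi_j\in\cS$ and real $v_j\in\Gamma$. Set
\[
\hat L=\sum_j|\psi_j\ra\la B^*v_j|\,,\qquad L=\sum_j|B\psi_j\ra\la v_j|\,,
\qquad\delta_L(T):=LT+TL^*-LTL^*\,,
\]
so that $B\hat L=LB$. The operator $\hat C:=C-(1-\hat L)C(1-\hat L)^*$ has the form
$\sum\mathsf c_{jl}|\varphi_j\ra\la\varphi_l|$, with finitely many real
$\varphi_j\in\cS$ and a hermitian imaginary matrix $\mathsf c$. It satisfies
$B\hat CB^*=\delta_L(K)$. Let $\mathsf g_{jl}=\la B\varphi_j,B\varphi_l\ra$ and
$\mathsf g_\epsilon=\mathsf g+\epsilon$ with $\epsilon>0$. The matrix
\[
\mathsf n=\mathsf g_\epsilon^{-1/2}
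\big(\mathsf g_\epsilon^{1/2}\,\mathsf c\,\mathsf g_\epsilon^{1/2}\big)_+
\mathsf g_\epsilon^{-1/2}
\]
is positive and satisfies $\mathsf n-\bar{\mathsf n}=\mathsf c$. Therefore
\[
W':=(1-\hat L)W(1-\hat L)^*+\sum\mathsf n_{jl}|\varphi_j\ra\la\varphi_l|
\]
is a positive bisolution with $W'-\bar W'=C$. It is Hadamard, since $W'-W$ is
smooth. The last sum contributes to $\Tr D_{W'}$ the amount
\[
\Tr(\mathsf{n}\mathsf{g})\leq
\Tr\big(\mathsf g_\epsilon^{1/2}\mathsf c\,\mathsf g_\epsilon^{1/2}\big)_+
\longrightarrow\Tr\big[\delta_L(K)\big]_+\qquad(\epsilon\downarrow0)\,.
\]
Inserting $X=D+K_+$, we find
\begin{equation}\label{cool}
\inf_{W'}\Tr D_{W'}\leq\Tr\big[(1-L)D(1-L)^*\big]-\Tr\delta_L(K_+)
+\Tr\big[\delta_L(K)\big]_+\,.
\end{equation}
The right hand side is continuous when the $B\psi_j$ vary in norm and the $v_j$ in
the graph norm of $K$. So (\ref{cool}) holds for every real finite rank operator
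$L$ whose range lies in $\cH$ and whose adjoint has range in $\dom K$.

\smallskip
{\it Step 4: choice of $L$.} Let $\cH_j$, $j\in\mathbb Z$, be the spectral subspace
of $K$ for the interval $[2^j,2^{j+1})$. Then $\cH$ is the orthogonal sum of the
$\cH_j$, their conjugates, and $\cH\cap\ker K$. Fix an orthonormal basis in each
$\cH_j$ and a real one in $\cH\cap\ker K$. Define $L_n$ as follows.
\begin{itemize}
\item On $\cH_j$ with $|j|\leq n$, it is the projection onto the first $n$ basis
vectors that is orthogonal for the inner product $\la\cdot,K^{-1}\cdot\ra$.
\item On the conjugates of these spaces, it is the conjugate operator.
\item On $\cH\cap\ker K$, it is the orthogonal projection onto the first $n$ basis
vectors.
\item On all remaining summands and on $\cH^\perp$, it is zero.
\end{itemize}
Then $L_n$ is allowed in (\ref{cool}), $\|1-L_n\|\leq\sqrt2$, and $L_n\to1$
strongly on $\cH$. By construction $L_n^2=L_n$ and $L_nK_\pm=K_\pm L_n^*$. Hence
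$\delta_{L_n}(K_\pm)=L_nK_\pm L_n^*$. These two operators are positive and have
orthogonal ranges, so $[\delta_{L_n}(K)]_+=\delta_{L_n}(K_+)$. The last two terms
in (\ref{cool}) thus cancel. The first term tends to zero, because $D$ is trace
class with range in $\cH$. This proves (\ref{inf}). By Step 2, $W$ is a minimizer
exactly if $D=0$.

\smallskip
{\it Step 5: ground states.} If $W$ is a ground state, put $\psi=CB^*v$ in
(\ref{wA}). This gives $\la v,XB\psi'\ra=\la v,K_+B\psi'\ra$, so $D$ vanishes on
$\cH$. As $D$ is selfadjoint with range in $\cH$, we get $D=0$.

Conversely, let $D=0$ and fix $\psi\in\cS$. Apply the Cauchy-Schwarz inequality to
the positive forms $w$ and $w-q$. It bounds the functionals
$v\mapsto w(\psi,CB^*v)$ and $v\mapsto(w-q)(\psi,CB^*v)$ by multiples of
$\|K_+^{1/2}v\|$ and $\|K_-^{1/2}v\|$, respectively. So both extend to $\dom K$.
The first vanishes on $\Pi_-\dom K$ and the second on $\Pi_+\dom K$. Their
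difference is $\la B\psi,v\ra$. Hence
\begin{equation}\label{wv}
w(\psi,CB^*v)=\la B\psi,\theta(K)v\ra\,.
\end{equation}
Taking $v=B\psi$ gives (\ref{ground}).
\end{proof}

\subsection{Localized windows have no minimizer}

In the situation of Corollary \ref{compact}, the SLE is the unique minimizer in
(\ref{inf}). The opposite happens when some points are causally disjoint from the
window.

\begin{theorem}\label{nogo}
Let $f\not\equiv0$ have compact support $Z$ with $J(Z)\neq M$. Then no Hadamard
state attains the infimum {\rm(\ref{inf})}. This applies to all nonzero compactly
supported windows if $\Sigma$ is non-compact.
\end{theorem}

\begin{proof}
Suppose that $W$ attains the infimum. If $\supp h\cap J(Z)=\emptyset$, then
$BCh=0$, and (\ref{wv}) gives $\la h,WB^*v\ra=0$ for all $v\in\Gamma$. Since $W$ is
smooth at causally disjoint pairs, this means
\begin{equation}\label{vanish}
u^a\partial_{x^a}W(y,x)=0\quad\mbox{for }y\notin J(Z),\ x\in Z\,.
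\end{equation}
We show that this is incompatible with the singularity on the light cone.

We use standard causal theory \cite{ONeill}. The sets $J^\pm(Z)$ are closed. As $M$
is connected, $J(Z)$ has a boundary point $y_0$. Reversing the time orientation and
conjugating $W$ if necessary, we may assume $y_0\in J^+(Z)$. Choose
$y_2\in I^+(y_0)$. The neighborhood $I^-(y_2)$ of $y_0$ contains a point
$z\notin J(Z)$. A future timelike curve from $z$ to $y_2$ first meets $J^+(Z)$ at a
point $y_1\notin I^+(Z)\cup J^-(Z)$. So $y_1$ is reached by a null geodesic from
some $x\in Z$.

Choose $y$ on this geodesic slightly before $y_1$, with $y\notin J^-(Z)$. Since
$y_1\notin I^+(x)$, the point $y$ is not conjugate to $x$, and no other null
geodesic joins $x$ to $y$. Also $y\notin I^+(Z)$. Let $c(s)$ be a short future
timelike curve with $c(0)=y$. Then $c(s)\notin J(Z)$ for $s<0$.

The pull-back $F(s)=u^a\partial_{x^a}W(c(s),x)$ is a well defined distribution
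\cite[Theorem 8.2.4]{Hormander}. Its wave front set contains only negative
covectors. By (\ref{vanish}) it vanishes for $s<0$. Moreover,
$F-\bar F=u^a\partial_{x^a}C(c(s),x)$.

The kernel $C$ is a Lagrangian distribution for the null geodesic relation, with a
nowhere vanishing homogeneous principal symbol \cite[Sections 6.5, 6.6]{DH}. The
same holds for $u^a\partial_{x^a}C$, because $u^ak_a\neq0$ for null $k$. By the
choice of $y$, the light cone of $x$ is a smooth hypersurface near $y$. There
$u^a\partial_{x^a}C(\cdot,x)$ is conormal to it, and $c$ crosses it transversally.

Let $\hat F(\nu)=\int e^{-i\nu s}\chi(s)F(s)\,ds$, where $\chi$ is a real cutoff
with small support, equal to one near $0$. The term $\bar F$ contributes rapidly
decreasing terms as $\nu\to-\infty$. Hence there are $\alpha\in\R$ and $c_0\neq0$
with
\[
\hat F(\nu)=(c_0+o(1))|\nu|^\alpha\quad(\nu\to-\infty)\,,\qquad
\hat F(\nu)=O(\nu^{-\infty})\quad(\nu\to+\infty)\,.
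\]
Since $F$ vanishes for $s<0$, the function $(\nu-i)^{-\alpha}\hat F(\nu)$ is
holomorphic and polynomially bounded in the closed lower half plane. It is bounded
on $\R$, and so it is bounded throughout by the Phragm\'en-Lindel\"of principle.
For a bounded holomorphic function on a half plane, the limits along the two
boundary rays coincide if both exist \cite[Section 5.64]{Titchmarsh}. Here one
limit is zero and the other is not. This is a contradiction.
\end{proof}

\noindent{\bf Remark.} The null geodesic condition is not necessary for a Hadamard
minimizer to exist. On $\R\times S^3$ with unit radius and $m=1$, all frequencies
are nonzero integers. Take $u=\partial_t$ and $f=f_0(t)\chi(x)$, with $f_0$
compactly supported and $\sum_nf_0(t+2\pi n)^2=1$. Then $\cE$ does not couple
different frequencies. The static vacuum therefore satisfies (\ref{ground}),
however small the support of $\chi$.

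\section{Infrared behavior of SLE}\label{sec5}

On FL spacetimes the infrared behavior was obtained in \cite{BN1} from a series in
the spatial momentum. In its place we use a variational formula that depends
monotonically on the classical energy. It expresses $\mu^\SLE$ as a geometric mean
of forms, in the sense of \cite{PW}. Abbreviate $\cE(\psi)=\cE(\psi,\psi)$. Let
$\cE^\#(\psi)$ be the least $c\in[0,\infty]$ such that
$|q(\varphi,\psi)|^2\leq c\,\cE(\varphi)$ for all $\varphi\in\cS$, with
$\cE^\#(\psi)=\infty$ if no finite $c$ exists.

\begin{lemma}\label{mean}
For a complete window and $\psi\in\cS$,
\begin{equation}\label{var}
\mu^\SLE(\psi,\psi)=\frac2\pi\int_0^\infty ds\,\inf_{\psi'\in\cS}
\big\{\cE^\#(\psi')+s^{-2}\cE(\psi-\psi')\big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem, the left hand side is $2/\pi$ times the integral over
$s>0$ of
\begin{equation}\label{res}
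\la B\psi,(K^2+s^2)^{-1}B\psi\ra=\inf_{v\in\cH\cap\dom K}
\big\{\|v\|^2+s^{-2}\|B\psi-Kv\|^2\big\}\,.
\end{equation}
By (\ref{core}) it suffices to take $v=B\varphi$ with $\varphi\in\cS$. Then
$Kv=BA\varphi$ and $\cE^\#(A\varphi)\leq\|v\|^2$. So the infimum in (\ref{var}) is
at most (\ref{res}).

Conversely, let $\cE^\#(\psi')<\infty$. There is a $v\in\cH$ with
$q(\varphi,\psi')=\la B\varphi,v\ra$ for all $\varphi$ and $\|v\|^2=\cE^\#(\psi')$.
Replacing $\varphi$ by $A\varphi$ gives $\la B\varphi,B\psi'\ra=\la KB\varphi,v\ra$.
By (\ref{core}), $v\in\dom K$ and $Kv=B\psi'$. This gives the opposite inequality.
\end{proof}

\begin{theorem}\label{ir}
Assume bounded geometry, a constant mass $m\geq0$, and $\inf_\Sigma|f|>0$. Let
$\gamma$ be a metric of bounded geometry on $\Sigma$ that is uniformly equivalent
to $\gamma_0$, and put $\varepsilon=(-\nabla_\gamma^2+m^2)^{1/2}$. For
$\psi\in\cS$ let $\psi_0=\psi|_\Sigma$, and define $\psi_1$ by
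$\psi_1\,d{\rm vol}_\gamma=\partial_n\psi\,d{\rm vol}_{\gamma_0}$. With norms in
$L^2(\Sigma,\gamma)$, set
\[
\cE_0(\psi)=\|\varepsilon\psi_0\|^2+\|\psi_1\|^2\,,\qquad
\mu_0(\psi)=\|\varepsilon^{1/2}\psi_0\|^2+\|\varepsilon^{-1/2}\psi_1\|^2\,.
\]
Then $c_1\cE_0\leq\cE\leq c_2\cE_0$ for some $c_1,c_2>0$. With
$\kappa=\sqrt{c_2/c_1}$,
\begin{equation}\label{compare}
\kappa^{-1}\mu_0(\psi)\leq\mu^\SLE(\psi,\psi)\leq\kappa\,\mu_0(\psi)\,.
\end{equation}
For $m=0$, a ground state on $\cS$ exists if and only if
$\|\varepsilon^{-1/2}\chi\|<\infty$ for all $\chi\in C_c^\infty(\Sigma)$. In that
case the SLE is a pure Hadamard state on the full field algebra.
\end{theorem}

\begin{proof}
Let $E(t)$ be the integral of $T_{ab}n^an^b$ over the slice at time $t$. We have
$\nabla^a(T_{ab}n^b)=T_{ab}\nabla^an^b$, and in a frame adapted to $n$ all
components of $T_{ab}$ are bounded by a multiple of $T_{ab}n^an^b$. Hence
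$|\partial_tE|\leq cE$ on $I$, and $E(t)$ is uniformly comparable to $\cE_0$. The
metrics $g^{ab}+2u^au^b$ and $g^{ab}+2n^an^b$ are uniformly equivalent. Also $|f|$
is bounded, and is bounded below on a slab around $\Sigma$. This gives $c_1$ and
$c_2$.

Next consider the ultrastatic metric $-dt^2+\gamma$, with $u=\partial_t$ and a
window $f_0(t)$ normalized by $\int f_0^2=1$. Identify its solutions with those on
$M$ through $(\psi_0,\psi_1)$. This preserves $q$. The ultrastatic averaged energy
is $\cE_0$, its generator is $i\partial_t$, and $|K|$ acts as $\varepsilon$ on the
pair $(\varepsilon\psi_0,\psi_1)$. Its SLE covariance is therefore $\mu_0$.

Both windows are complete, so Lemma \ref{mean} applies to both. We have
$\cE\leq c_2\cE_0$ and $\cE^\#\leq c_1^{-1}\cE_0^\#$. So the integrand of
(\ref{var}) for $\cE$ at $s$ is at most $c_1^{-1}$ times the integrand for $\cE_0$
at $s/\sqrt{c_1c_2}$. Integration gives $\mu^\SLE\leq\kappa\mu_0$. The lower bound
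follows by exchanging the two energies. The remaining assertions follow from
(\ref{compare}) and Theorems \ref{exist}, \ref{unique} and \ref{hadamard}.
\end{proof}

\noindent{\bf Remarks.}

(i) Let $\Sigma=\R^d$, let $\gamma$ be the Euclidean metric, and let $m=0$. The
criterion then holds exactly for $d\geq2$. For real $\chi\in C_c^\infty(\R^d)$,
(\ref{compare}) gives
\[
\kappa^{-1}\!\int\!\frac{d^dp}{(2\pi)^d}\frac{|\hat\chi(p)|^2}{2|p|}
\leq\Big\la\Big(\int d^dx\,\chi(x)\phi(0,x)\Big)^2\Big\ra_{\!\SLE}
\leq\kappa\!\int\!\frac{d^dp}{(2\pi)^d}\frac{|\hat\chi(p)|^2}{2|p|}\,.
\]
The $1/|p|$ law of \cite{BN1,BN2} thus persists, up to the factor $\kappa$, for
inhomogeneities that need be neither small nor decaying.

(ii) The bound holds at all wavelengths. It includes the intermediate range, which
neither the small nor the large momentum expansion of \cite{BN1} reaches.

\section{Conclusions}

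The construction of SLE, their Hadamard property and their expression through the
commutator function do not depend on a separation of variables. They hold on every
globally hyperbolic spacetime. The same operator $K$ yields the optimal lower bound
for the averaged energy of any compactly supported window.

Two questions remain open. First, we have not characterized the compactly supported
windows that possess a Hadamard minimizer. Corollary \ref{compact} gives a
sufficient condition and Theorem \ref{nogo} a necessary one. The example on
$\R\times S^3$ shows that finer properties of the background matter in between.
Second, Theorem \ref{ir} gives two-sided bounds, whereas on FL spacetimes the
coefficient of $1/|p|$ is known exactly. For periodic or statistically homogeneous
backgrounds, one may hope to obtain such a coefficient from (\ref{var}) by
homogenization.

\end{document}
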